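\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\numberwithin{equation}{section}

\title[Real Forms with Nonsingular Hessian]{Real Forms with Nonsingular Hessian
and Lewy-Type Nondegeneracy for Quasiregular Saddle Gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the degrees and inertias of the real homogeneous polynomials in
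$n\ge3$ variables whose Hessian is nonsingular and indefinite away from the
origin.  Every indefinite inertia occurs in degree two and in each even degree
$d\ge6$, and none occurs in any other degree.  The main step is to exclude
quartics.  As a consequence, if the gradient of a smooth saddle function is
nonconstant and quasiregular, then all derivatives of orders two through five
vanish at any zero of the Hessian determinant.  This order is optimal.  If the
outer dilatation is at most $5^{n-1}$, there is no such zero.  The result gives
a Lewy theorem in every dimension for $a^{ij}(Du)u_{ij}=0$, and for harmonic
gradients it improves the known threshold $3^{n-1}$.  We do not decide whether
the bound on the dilatation can be removed for harmonic functions.  We also show
that Lewy's sign-change theorem for Hessians of harmonic forms fails in every
odd dimension $n\ge9$.
\end{abstract}

\maketitle

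\section{Introduction}

Lewy's theorems deduce the nonvanishing of a Jacobian from a topological
hypothesis.  An injective planar harmonic mapping has nonzero Jacobian
\cite{Lewy1936}, and so does an injective harmonic gradient in $\R^3$
\cite{Lewy1968}.  The second statement has an algebraic counterpart: the Hessian
determinant of a harmonic ternary form of degree at least three either changes
sign or vanishes identically \cite{Lewy1938,Lewy1969}.  Gleason and Wolff carried
this theory to $\R^n$ for Hessians with at most one negative eigenvalue
\cite{GleasonWolff}.  In dimension three, the gradient theorem was recently
extended to noncritical $p$-harmonic functions by Li, Liu and Ma \cite{LiLiuMa},
and by Liu and Shi \cite{LiuShi} to all smooth elliptic equations
\begin{equation}\label{eq:main}
 a^{ij}(Du)u_{ij}=0.
\end{equation}

A second line of work replaces injectivity by bounded distortion.  For harmonic
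gradients in $\R^3$, Titov proved a Liouville theorem \cite{Titov}, and Astala
and Manojlovi\'c proved a bi-Lipschitz estimate \cite{AstalaManojlovic}.  Kalaj
and Zhu showed that a nonconstant harmonic quasiregular mapping in dimension
three has nonvanishing Jacobian, with no restriction on its dilatation
\cite{KalajZhu}.  In arbitrary dimension, Bo\v zin and Mateljevi\'c obtained
nonvanishing for harmonic quasiconformal mappings with dilatation less than
$3^{n-1}$ \cite{BozinMateljevic}.  Their constant arises because the first
nonconstant Taylor term of such a mapping has odd degree, so that a degenerate
term is at least cubic.

For a gradient of bounded distortion, that Taylor term is the gradient of a form
whose Hessian is nonsingular away from the origin.  An elliptic equation makes
this Hessian indefinite.  One is therefore led to ask which degrees such forms
can have.  Here a \emph{form} is a real homogeneous polynomial.  We call a form
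$P$ on $\R^n$ a \emph{saddle form of inertia $(k,l)$}, where $k,l\ge1$ and
$k+l=n$, if $D^2P(x)$ has $k$ positive and $l$ negative eigenvalues for every
$x\ne0$.  In two variables these are the hyperbolic polynomials studied by Arnold
\cite{Arnold}, and $\Re(x_1+ix_2)^d$ is an example in each degree $d\ge2$.  The
analogous question for homogeneous functions of degree between zero and one was
treated by Mooney \cite{Mooney}.  Our first theorem answers the question for
polynomials in all higher dimensions.

\begin{theorem}[Degrees of saddle forms]\label{thm:forms}
Let $n\ge3$ and $d\ge2$, and let $k,l\ge1$ satisfy $k+l=n$.  A saddle form of
degree $d$ and inertia $(k,l)$ exists on $\R^n$ if and only if
\[
 d=2\qquad\text{or}\qquad d\in\{6,8,10,\ldots\}.
\]
\end{theorem}

Three comments are in order.  First, the exclusion of odd degrees is the parity
observation of \cite{BozinMateljevic}; the new obstruction concerns degree four.
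Second, this obstruction needs the indefinite sign, since the Hessian of $|x|^4$
is positive definite for $x\ne0$.  Third, it needs the polynomial structure.
Remark~\ref{rem:nonpolynomial} gives homogeneous functions of degree four, smooth
away from the origin, with any prescribed indefinite inertia.

The quartic case rests on the symmetry
\begin{equation}\label{eq:intro-symmetry}
 w^TD^2P(z)w=z^TD^2P(w)z.
\end{equation}
We find unit vectors $z$ and $w$ for which the left side is positive and the
right side is negative.  They arise as a zero of a section of a vector bundle
over a product of projective spaces.  Identity \eqref{eq:intro-symmetry} alone
does not force such a zero: the matrix field $3z\otimes z-|z|^2I$ has the same
symmetry and is nonsingular and indefinite for $z\ne0$.  The additional input is
the injectivity of $DP$.  It implies that the positive and negative spectral
bundles of the Hessian have trivial Stiefel--Whitney classes.

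We next state the analytic consequence.  Let $\|\cdot\|$ be the operator norm.
We say that $u\in C^2(\Omega)$ has a \emph{$K$-quasiregular gradient} if, for one
fixed $\sigma\in\{-1,1\}$,
\begin{equation}\label{eq:distortion}
 \|D^2u\|^n\le K\sigma\det D^2u\qquad\text{in }\Omega.
\end{equation}
We call $u$ a \emph{saddle function} if $D^2u$ is nowhere positive definite and
nowhere negative definite.

\begin{theorem}[Local Lewy theorem]\label{thm:local}
Let $\Omega\subset\R^n$, $n\ge3$, be a domain, and let $u\in C^\infty(\Omega)$
be a nonaffine saddle function with $K$-quasiregular gradient.  If
$\det D^2u(x_0)=0$ at some $x_0\in\Omega$, then
\[
 D^ju(x_0)=0\quad\text{for }2\le j\le5,
 \qquad\text{and}\qquad K>5^{n-1}.
\]
In particular, if $K\le5^{n-1}$, then $Du$ is a local
$C^\infty$-diffeomorphism.
\end{theorem}

The sextics of Theorem~\ref{thm:forms} show that the sixth derivatives need not
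vanish.  We do not claim that the constant $5^{n-1}$ is optimal.  The conclusion
fails for the convex function $|x|^4$, which has $K=3^{n-1}$.  It also fails in
the plane, where $\Re(x_1+ix_2)^3$ has $K=1$.

Solutions of \eqref{eq:main} are saddle functions.  Writing $\Sym_n$ for the
space of real symmetric $n\times n$ matrices, we obtain the following.

\begin{corollary}\label{cor:equation}
Let $n\ge3$, let $\mathcal U\subset\R^n$ be open, and let
$a\in C^\infty(\mathcal U,\Sym_n)$ be positive definite.  Suppose that
$u\in C^{2,\gamma}_{\mathrm{loc}}(\Omega)$, $0<\gamma<1$, is a nonaffine solution
of \eqref{eq:main} in a domain $\Omega\subset\R^n$, with
$Du(\Omega)\subset\mathcal U$.  If $Du$ is $5^{n-1}$-quasiregular, then
$\det D^2u$ has no zero in $\Omega$.
\end{corollary}

The corollary is of interest for $n\ge4$, and it places no condition on the
number of negative eigenvalues.  It falls short of the full Lewy theorem for
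quasiregular gradients, in which $K$ would be arbitrary.  By
Remark~\ref{rem:remaining}, that statement is equivalent to the nonexistence of
harmonic saddle forms of even degree $d\ge6$, which we leave open.

Our last result concerns the weaker requirement that the Hessian determinant not
change sign.  In even dimensions, sums of planar harmonic forms in separate
variables have this property.  Their nonsingular Hessians have equally many
positive and negative eigenvalues, so they say nothing about odd dimensions.
Moreover, Gleason and Wolff proved that a harmonic form of degree at least three
whose Hessian everywhere has at most one negative eigenvalue depends on only two
variables \cite{GleasonWolff}.  These facts would be consistent with a rank bound
$2l$ for Hessians with at most $l$ negative eigenvalues, and with the validity of
Lewy's sign-change theorem in all odd dimensions.  Both statements are false.

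\begin{theorem}[Harmonic quartics in odd dimensions]\label{thm:odd}
For every $l\ge4$ there is a harmonic quartic form $Q$ on $\R^{2l+1}$ whose
Hessian has inertia $(l+1,l)$ on a dense open set.  In particular, $D^2Q$ has at
most $l$ negative eigenvalues at every point, and $\det D^2Q$ neither changes
sign nor vanishes identically.
\end{theorem}

Section~\ref{sec:prelim} recalls the facts we need on quasiregular mappings and
characteristic classes.  Section~\ref{sec:forms} proves
Theorem~\ref{thm:forms}, and Section~\ref{sec:local} proves
Theorem~\ref{thm:local}.  Section~\ref{sec:examples} contains the proof of
Theorem~\ref{thm:odd} and the applications to the Laplace, $p$-Laplace and
minimal surface equations.

\section{Preliminaries}\label{sec:prelim}

If $u$ satisfies \eqref{eq:distortion}, then $Du$ is quasiregular in the usual
sense, after composition with a reflection when $\sigma=-1$.  We use the
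following classical results, all of which can be found in \cite{Rickman}.

\begin{theorem}\label{thm:qr}
Let $F$ be a nonconstant quasiregular mapping of a domain
$\Omega\subset\R^n$ into $\R^n$.
\begin{enumerate}
\item[(i)] \textup{(Reshetnyak)} Every fiber of $F$ is discrete.
\item[(ii)] \textup{(Martio)} For each $x_0\in\Omega$ there are $c,\nu>0$ such
that $|F(x)-F(x_0)|\ge c|x-x_0|^\nu$ for $x$ near $x_0$.
\item[(iii)] \textup{(Zorich)} If $\Omega=\R^n$, $n\ge3$, and $F$ is a local
homeomorphism, then $F$ is a quasiconformal homeomorphism of $\R^n$.  In
particular, $|F(x)|\le C(1+|x|)^N$ for some $C$ and $N$.
\end{enumerate}
\end{theorem}

All cohomology has coefficients in $\Z_2$.  Let $X=\R P^{n-1}$, let $L$ be its
tautological line bundle, and put $\alpha=w_1(L)$.  Then
\[
 H^*(X)=\Z_2[\alpha]/(\alpha^n),
\]
and $\alpha$ classifies the double cover $\Sph^{n-1}\to X$.  Besides the Whitney
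sum formula, we need three properties of a real vector bundle $E$ of rank
$r\ge1$ over a compact connected manifold $B$; see \cite{MilnorStasheff}.  If
$w_r(E)\ne0$, then every continuous section of $E$ has a zero.  For a line bundle
$\Lambda$, the splitting principle gives
\begin{equation}\label{eq:tensor}
 w_r(E\otimes\Lambda)=\sum_{i=0}^rw_i(E)\,w_1(\Lambda)^{r-i}.
\end{equation}
Finally, if $\pi:Y\to B$ is the unit sphere bundle of $E$, the Gysin sequence
gives
\begin{equation}\label{eq:gysin}
 \ker\bigl(\pi^*:H^r(B)\to H^r(Y)\bigr)=\{0,w_r(E)\}.
\end{equation}

The next lemma is a standard covering argument; compare
\cite{BozinMateljevic,KalajZhu}.  It is the point at which the hypothesis
$n\ge3$ enters the proof of Theorem~\ref{thm:forms}.

\begin{lemma}\label{lem:cover}
Let $n\ge3$, and let $P$ be a form of degree $d\ge2$ on $\R^n$ with
$\det D^2P\ne0$ away from the origin.  Then $DP$ is a bijection of $\R^n$, the
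degree $d$ is even, and
\begin{equation}\label{eq:area}
 \int_{\Sph^{n-1}}\frac{|\det D^2P|}{|DP|^n}\dd S=(d-1)\,|\Sph^{n-1}|.
\end{equation}
\end{lemma}

\begin{proof}
Write $F=DP$, $H=D^2P$ and $m=d-1$.  Euler's identity
\begin{equation}\label{eq:euler}
 H(z)z=mF(z)
\end{equation}
shows that $F(z)\ne0$ for $z\ne0$.  Let $G=F/|F|$ on $\Sph^{n-1}$.  For
$v\perp z$, the vector $dG_z(v)$ is the orthogonal projection of $H(z)v/|F(z)|$
onto $F(z)^\perp$.  Together with \eqref{eq:euler}, this yields
\[
 |\det H(z)|=m|F(z)|^n\,|\det dG_z|.
\]
Hence $G$ is a local diffeomorphism of a compact manifold, and so a covering.
Since $\Sph^{n-1}$ is connected and simply connected, $G$ is a diffeomorphism.
Integration proves \eqref{eq:area}, and the relation $F(rz)=r^mF(z)$ shows that
$F$ is bijective.  If $d$ were odd, we would have $F(-z)=F(z)$.  Thus $d$ is
even.
\end{proof}

\section{The degrees of saddle forms}\label{sec:forms}

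Throughout this section $n\ge3$.  Let $P$ be a saddle form of degree $d$ and
inertia $(k,l)$, and write $H=D^2P$.  Denote by $E^+(z)$ and $E^-(z)$ the
positive and negative spectral subspaces of $H(z)$.  They depend smoothly on
$z\ne0$.  By Lemma~\ref{lem:cover}, $P$ and $H$ are even.  These subspaces
therefore define vector bundles $E^+$ and $E^-$ over $X$, of ranks $k$ and $l$,
with
\begin{equation}\label{eq:splitting}
 E^+\oplus E^-=X\times\R^n.
\end{equation}
The restriction of $P$ to the unit sphere descends to a function $f$ on $X$.  We
begin with its sublevel sets.

\begin{lemma}\label{lem:sublevel}
There is $\delta>0$ such that $\alpha^l$ restricts to zero on
$\{f\le\delta\}$.
\end{lemma}

\begin{proof}
Let $z\in\Sph^{n-1}$ represent a critical point of $f$.  Then
$DP(z)=\lambda z$ with $\lambda=d\cdot P(z)$, and
$H(z)z=(d-1)\lambda z$.  In particular $P(z)\ne0$.  Thus $0$ is not a critical
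value, and we may choose $\delta>0$ so that $[0,4\delta]$ contains no critical
value.

Suppose that $P(z)<0$.  Then $z\in E^-(z)$, so $E^+(z)\subset z^\perp$.  The
Hessian of $f$ at $[z]$ is the restriction of $H(z)-\lambda I$ to $z^\perp$.
Since $\lambda<0$, it is positive definite on $E^+(z)$.  Consequently the Hessian
of $f$ has at least $k$ positive eigenvalues at every critical point in the
compact set $\{f\le4\delta\}$.

By compactness, every function sufficiently close to $f$ in $C^2(X)$ has the same
property at its own critical points in that set.  Choose such a function $g$
which is Morse and satisfies $|g-f|<\delta$.  Let $c\in(2\delta,3\delta)$ be a
regular value of $g$.  Then
\[
 \{f\le\delta\}\subset\{g\le c\}\subset\{f\le4\delta\}.
\]
Each critical point of $g$ in $\{g\le c\}$ has index at most $n-1-k=l-1$.  By
Morse theory \cite{Milnor}, $\{g\le c\}$ has the homotopy type of a CW complex of
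dimension at most $l-1$.  Its cohomology in degree $l$ vanishes, and the lemma
follows.
\end{proof}

The next step compares $E^-$ with this sublevel set.  The argument is a
parametrized form of the familiar principle that the local Morse data of an
isolated critical point persist under deformation \cite{Conley}.  We give a
direct proof.

\begin{lemma}\label{lem:euler-class}
One has
\[
 w_l(E^-\otimes L)=\alpha^l,
 \qquad
 w_k(E^+\otimes L)=\alpha^k.
\]
\end{lemma}

\begin{proof}
It suffices to prove the first identity, since the second is the first one for
$-P$.  Set
\[
 \widetilde Y=\{(z,e)\in\Sph^{n-1}\times\Sph^{n-1}:e\in E^-(z)\},
\]
and let $Y$ be its quotient by $(z,e)\mapsto(-z,-e)$.  The map
$(z,e)\mapsto([z],e\otimes z)$ identifies $Y$ with the unit sphere bundle of
$E^-\otimes L$.  Let $\pi:Y\to X$ be the projection.

For $z\in\Sph^{n-1}$ and $x\in\R^n$, define
\[
 \phi_z(x)=P(z+x)-P(z)-DP(z)\cdot x.
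\]
Because $P$ is even,
\begin{equation}\label{eq:phi-even}
 \phi_{-z}(-x)=\phi_z(x).
\end{equation}
The gradient $D\phi_z(x)=DP(z+x)-DP(z)$ vanishes only at $x=0$, by
Lemma~\ref{lem:cover}.  Its norm tends to infinity as $|x|\to\infty$, uniformly
in $z$, because $|DP(x)|\ge c_0|x|^{d-1}$ for some $c_0>0$.

We have $\phi_z(re)=\frac12r^2e^TH(z)e+O(r^3)$ uniformly on the compact set
$\widetilde Y$.  Hence there are $r,\eta>0$ such that
\[
 \phi_z(re)\le-\eta\qquad\text{for all }(z,e)\in\widetilde Y.
\]
The closed set $\{(z,x):\phi_z(x)\le-\eta\}$ does not meet $\{x=0\}$, so
$|D\phi_z|$ has a positive lower bound on it.  The solution of
\[
 \dot x=-\frac{D\phi_z(x)}{|D\phi_z(x)|^2},
 \qquad x(0)=re,
\]
therefore exists for all $t\ge0$.  It depends continuously on $(z,e)$ and
satisfies
\[
 \phi_z(x(t))\le-\eta-t.
\]
It follows that $|x(t)|\to\infty$ as $t\to\infty$, uniformly on $\widetilde Y$.
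Since $|P(x)-\phi_z(x)|\le C(1+|x|)^{d-1}$, we obtain
\[
 P\left(\frac{x(t)}{|x(t)|}\right)\le\frac{C(1+|x(t)|)^{d-1}}{|x(t)|^d}.
\]
Fix $T$ so large that the right side is at most $\delta$ at $t=T$ for all
$(z,e)$, where $\delta$ comes from Lemma~\ref{lem:sublevel}.  Put
\[
 \psi(z,e)=\frac{x(T)}{|x(T)|}.
\]
By \eqref{eq:phi-even} and uniqueness for the differential equation,
$\psi(-z,-e)=-\psi(z,e)$.  Thus $\psi$ induces a continuous map $\Psi:Y\to X$
with values in $\{f\le\delta\}$.

Both $\psi$ and $(z,e)\mapsto z$ are equivariant maps from $\widetilde Y$ to
$\Sph^{n-1}$.  Hence $\Psi$ and $\pi$ both pull the cover $\Sph^{n-1}\to X$ back
to $\widetilde Y\to Y$, and $\pi^*\alpha=\Psi^*\alpha$.
Lemma~\ref{lem:sublevel} now gives
\[
 \pi^*\alpha^l=\Psi^*\alpha^l=0.
\]
As $l\le n-1$, the class $\alpha^l$ is nonzero.  By \eqref{eq:gysin}, it equals
$w_l(E^-\otimes L)$.
\end{proof}

\begin{proposition}\label{prop:trivial}
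The total Stiefel--Whitney classes of $E^+$ and $E^-$ are equal to $1$.
\end{proposition}

\begin{proof}
Since $k,l\le n-1$, there are unique polynomials $A,B\in\Z_2[t]$, of degrees at
most $k$ and $l$, such that
\[
 w(E^+)=A(\alpha),\qquad w(E^-)=B(\alpha).
\]
By \eqref{eq:splitting}, $A(\alpha)B(\alpha)=1$.  The product $AB$ has degree at
most $n$, so
\[
 A(t)B(t)=1+\theta t^n
\]
for some $\theta\in\Z_2$.  Formula \eqref{eq:tensor} gives
\[
 w_k(E^+\otimes L)=A(1)\alpha^k,
 \qquad
 w_l(E^-\otimes L)=B(1)\alpha^l.
\]
Lemma~\ref{lem:euler-class} therefore implies $A(1)=B(1)=1$, and so $\theta=0$.
Thus $AB=1$ in $\Z_2[t]$, which forces $A=B=1$.
\end{proof}

We can now exclude degree four.

\begin{proposition}\label{prop:quartic}
There is no saddle form of degree four on $\R^n$, $n\ge3$.
\end{proposition}

\begin{proof}
Suppose that $P$ is such a form.  Write $P(x)=\mathcal T(x,x,x,x)$, where
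$\mathcal T$ is symmetric and multilinear.  Then
\[
 w^TH(z)w=12\,\mathcal T(z,z,w,w)=z^TH(w)z,
\]
which is \eqref{eq:intro-symmetry}.

Let $\pi_1,\pi_2:X\times X\to X$ be the projections, and put
$\alpha_j=\pi_j^*\alpha$.  Consider the bundle
\[
 W=\Hom(\pi_2^*L,\pi_1^*E^-)\oplus\Hom(\pi_1^*L,\pi_2^*E^+)
\]
of rank $n$.  A real line bundle is isomorphic to its dual.  Hence
\eqref{eq:tensor} and Proposition~\ref{prop:trivial} give
\[
 w_n(W)=\alpha_2^l\,\alpha_1^k.
\]
This class is nonzero in
$H^*(X\times X)=\Z_2[\alpha_1,\alpha_2]/(\alpha_1^n,\alpha_2^n)$, because
$k,l\le n-1$.

Define a section of $W$ by assigning to $([z],[w])$ the pair of orthogonal
projections
\[
 \R w\longrightarrow E^-(z),
 \qquad
 \R z\longrightarrow E^+(w).
\]
This section must have a zero.  At that zero, $w\in E^+(z)$ and $z\in E^-(w)$.
Consequently
\[
 0<w^TH(z)w=z^TH(w)z<0,
\]
a contradiction.
\end{proof}

It remains to construct the examples.

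\begin{proposition}\label{prop:examples}
Let $d\ge6$ be even, and set $C=(d-2)(d-3)/2$ and $\eps=1/(8C^3)$.  For
$(x,y)\in\R^k\times\R^l$, the polynomial
\begin{equation}\label{eq:example}
 P(x,y)=\frac{|x|^d-|y|^d}{d}
 +\frac\eps2\bigl(|x|^2|y|^{d-2}-|x|^{d-2}|y|^2\bigr)
\end{equation}
is a saddle form of inertia $(k,l)$.
\end{proposition}

\begin{proof}
Put $r=|x|$ and $s=|y|$.  For even $j\ge2$, the eigenvalues of $D^2|x|^j$ lie
between $jr^{j-2}$ and $j(j-1)r^{j-2}$.  Therefore
\[
 D^2_{xx}P\ge\bigl(r^{d-2}+\eps s^{d-2}-\eps Cr^{d-4}s^2\bigr)I.
\]
If $2Cr\le s$, then $\eps Cr^{d-4}s^2\le\frac12\eps s^{d-2}$, since $d-4\ge1$.
If $2Cr>s$, then $\eps Cr^{d-4}s^2\le4\eps C^3r^{d-2}=\frac12r^{d-2}$.  In both
cases
\[
 D^2_{xx}P\ge\tfrac12\bigl(r^{d-2}+\eps s^{d-2}\bigr)I.
\]
Interchanging the roles of $x$ and $y$ gives
$D^2_{yy}P\le-\frac12(s^{d-2}+\eps r^{d-2})I$.  Away from the origin, $D^2P$ is
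thus positive definite on $\R^k\times\{0\}$ and negative definite on
$\{0\}\times\R^l$.  The min--max principle shows that its inertia is $(k,l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Lemma~\ref{lem:cover} excludes odd degrees, and Proposition~\ref{prop:quartic}
excludes degree four.  The remaining degrees are realized by $|x|^2-|y|^2$ and by
\eqref{eq:example}.
\end{proof}

\begin{remark}\label{rem:nonpolynomial}
Proposition~\ref{prop:quartic} does not extend to homogeneous functions.  Let
$\chi\in C^\infty([0,\infty))$ equal $1$ on $[0,\frac12]$ and vanish on
$[1,\infty)$.  For small $\eta>0$, put $\omega(\xi)=\eta\chi(|\xi|)|\xi|^2$, so
that $|\xi|^4+\omega(\xi)$ has positive definite Hessian everywhere.  Define
\[
 U(x,y)=|x|^4-|y|^4
 +\tau^4|y|^4\omega\Bigl(\frac{x}{\tau|y|}\Bigr)
 -\tau^4|x|^4\omega\Bigl(\frac{y}{\tau|x|}\Bigr),
\]
where the last two terms are extended by zero.  This function is homogeneous of
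degree four and smooth away from the origin.  There, the sum of the first and
third terms has positive definite Hessian in $x$.  The fourth term is supported
in $\{|y|\le\tau|x|\}$, where the third term vanishes if $\tau<1$, and its
Hessian in $x$ is $O(\tau^4|x|^2)$.  Hence $D^2_{xx}U>0$ for small $\tau>0$.
Similarly $D^2_{yy}U<0$, so $D^2U$ has inertia $(k,l)$ away from the origin.
\end{remark}

\section{The local Lewy theorem in arbitrary dimension}\label{sec:local}

We first treat forms.  The use of discreteness to pass from quasiregularity to a
nonvanishing Jacobian on the sphere follows \cite{KalajZhu}.

\begin{proposition}\label{prop:distortion}
Let $n\ge3$, and let $P\not\equiv0$ be a form of degree $d\ge3$ on $\R^n$ which
is a saddle function with $K$-quasiregular gradient.  Then $P$ is a saddle form,
$d\ge6$ is even, and
\[
 K>(d-1)^{n-1}.
\]
\end{proposition}

\begin{proof}
Write $F=DP$, $H=D^2P$ and $m=d-1\ge2$.  If $\det H(z)=0$ for some $z\ne0$, then
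$H(z)=0$ by \eqref{eq:distortion}.  By \eqref{eq:euler}, $F$ then vanishes on the
line through $z$, contrary to Theorem~\ref{thm:qr}(i).  Thus $H$ is nonsingular
on the connected set $\R^n\setminus\{0\}$, and its inertia is constant there.
Since $H$ is nowhere definite, $P$ is a saddle form.  Theorem~\ref{thm:forms}
shows that $d\ge6$ is even.

On the unit sphere, \eqref{eq:euler} and \eqref{eq:distortion} give
\begin{equation}\label{eq:chain}
 m^n\le\frac{\|H\|^n}{|F|^n}\le K\frac{|\det H|}{|F|^n}.
\end{equation}
Integrating and using \eqref{eq:area}, we obtain $K\ge m^{n-1}$.

Suppose that $K=m^{n-1}$.  Both inequalities in \eqref{eq:chain} are then
identities, so
\begin{equation}\label{eq:equality}
 |H(z)z|=\|H(z)\|,
 \qquad
 |\det H(z)|=m|F(z)|^n
 \qquad\text{for }|z|=1.
\end{equation}
The first relation says that $z$ is an eigenvector of $H(z)^2$.  Since
$D|F|^2=2HF=\frac2mH^2z$, the function $|F|$ is equal to a constant $c>0$ on the
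sphere.  Thus $|F(x)|^2=c^2|x|^{2m}$, and
\begin{equation}\label{eq:eikonal}
 H(x)F(x)=mc^2|x|^{2m-2}x.
\end{equation}

Let $z$ be a critical point of $P$ on the sphere.  Then $F(z)=\lambda z$ with
$|\lambda|=c$, and $H(z)z=m\lambda z$.  The symmetry of third derivatives and
Euler's identity give $(D_vH)z=(D_zH)v=(m-1)Hv$ at $z$.  Differentiating
\eqref{eq:eikonal} at $z$ in a direction $v\perp z$, we find
\[
 H^2v+(m-1)\lambda Hv=m\lambda^2v.
\]
Every eigenvalue of $H(z)$ on $z^\perp$ is therefore $\lambda$ or $-m\lambda$.
The second value occurs because $H(z)$ is indefinite.  Hence
$|\det H(z)|\ge m^2c^n$, which contradicts \eqref{eq:equality}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
After a translation and the subtraction of an affine function, assume that
$x_0=0$, $u(0)=0$ and $Du(0)=0$.  Inequality \eqref{eq:distortion} gives
$D^2u(0)=0$.  Since $u$ is not affine, Theorem~\ref{thm:qr}(ii) shows that $Du$
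does not vanish to infinite order at the origin.  The Taylor series of $u$
therefore has a first nonzero homogeneous term $P$, of some degree $d\ge3$, and
\begin{equation}\label{eq:blowup}
 r^{2-d}D^2u(rx)\longrightarrow D^2P(x)\qquad\text{as }r\downarrow0
\end{equation}
for every $x\in\R^n$.

The matrices that are not definite and satisfy $\|M\|^n\le K\sigma\det M$ form a
closed cone in $\Sym_n$.  By \eqref{eq:blowup}, $P$ is a saddle function with
$K$-quasiregular gradient.  Proposition~\ref{prop:distortion} yields $d\ge6$ and
$K>5^{n-1}$.  The last assertion follows from the inverse function theorem.
\end{proof}

Every saddle form satisfies \eqref{eq:distortion} for some $K$, by homogeneity
and compactness of the sphere.  The form \eqref{eq:example} with $d=6$ therefore
shows that the order of vanishing in Theorem~\ref{thm:local} is optimal, for every
$n\ge3$ and every indefinite inertia.

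\begin{proof}[Proof of Corollary~\ref{cor:equation}]
Interior Schauder theory \cite{GilbargTrudinger} gives $u\in C^\infty(\Omega)$.
A definite matrix has nonzero contraction with $a(Du)$, so $u$ is a saddle
function.  Theorem~\ref{thm:local} applies.
\end{proof}

\begin{remark}\label{rem:remaining}
Suppose that a nonaffine solution of \eqref{eq:main} has a quasiregular gradient
and a singular Hessian at $x_0$.  As in the rank-zero argument of \cite{LiuShi},
the limit \eqref{eq:blowup} gives $a^{ij}(Du(x_0))P_{ij}=0$.  After a linear
change of variables, $P$ is thus a harmonic saddle form of even degree $d\ge6$.
The Gleason--Wolff theorem quoted in the introduction, applied to $P$ and $-P$,
forces $k,l\ge2$.  Conversely, any harmonic saddle form of degree $d\ge6$ would
show that some bound on the dilatation is needed in
Corollary~\ref{cor:equation}.  The forms \eqref{eq:example} do not decide the
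matter.  For them, $\partial_{x_1}^2P$ has a strict minimum at the origin, so no
linear change of variables makes them harmonic.
\end{remark}

\section{The Laplace, \texorpdfstring{$p$}{p}-Laplace and minimal surface
equations}\label{sec:examples}

\subsection{The Laplace equation}

The following statement extends Titov's theorem \cite{Titov} to all dimensions
under a bound on the dilatation.  The passage to the leading term at infinity is
the one used in dimension three by Kalaj and Zhu \cite{KalajZhu}.

\begin{corollary}[Liouville theorem]\label{cor:liouville}
Let $u$ be harmonic on $\R^n$, $n\ge3$.  If $Du$ is $5^{n-1}$-quasiregular, then
$u$ is a polynomial of degree at most two.
\end{corollary}

\begin{proof}
We may assume that $u$ is not affine.  By Corollary~\ref{cor:equation}, $Du$ is a
local diffeomorphism.  Theorem~\ref{thm:qr}(iii) shows that $u$ has polynomial
growth, so $u$ is a polynomial.  Let $P$ be its homogeneous part of highest degree
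$d$.  Since $r^{2-d}D^2u(rx)\to D^2P(x)$ as $r\to\infty$, the harmonic form $P$
has a $5^{n-1}$-quasiregular gradient.  Proposition~\ref{prop:distortion}
excludes $d\ge3$.
\end{proof}

We turn to harmonic forms whose Hessian determinant is allowed to have zeros.
The construction uses a term $y\cdot V(x)$, linear in auxiliary variables $y$.
This doubling device is familiar from the passage between the Jacobian and
Hessian conjectures \cite{Meng}.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
First let $l=4$.  For $x,y,z\in\R^3$, put $\zeta=x_1+ix_2$ and
\[
 V(x)=\bigl(\Re\zeta^3,\ \Im\zeta^3,\ x_1x_2x_3\bigr),
\]
and define
\[
 Q(x,y,z)=y\cdot V(x)+|x|^2|z|^2-3(x\cdot z)^2.
\]
This quartic is harmonic in each of $x$, $y$ and $z$ separately.  Its Hessian has
the block form
\[
 D^2Q=
 \begin{pmatrix}
 A&B^T&C^T\\
 B&0&0\\
 C&0&2M
 \end{pmatrix},
 \qquad B=DV(x),\qquad M=|x|^2I-3x\otimes x,
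\]
for certain $3\times3$ matrices $A$ and $C$.  We have
$\det B=9|\zeta|^4x_1x_2$.

Assume that $x_1x_2\ne0$.  The upper left $6\times6$ block $N$ is then
invertible, with
\[
 N^{-1}=
 \begin{pmatrix}
 0&B^{-1}\\
 B^{-T}&-B^{-T}AB^{-1}
 \end{pmatrix}.
\]
The quadratic form of $N$ vanishes on a three-dimensional subspace, so $N$ has
inertia $(3,3)$.  Since the upper left block of $N^{-1}$ is zero, the Schur
complement of $N$ in $D^2Q$ is $2M$.  The eigenvalues of $M$ are $|x|^2$, $|x|^2$
and $-2|x|^2$.  Hence $D^2Q$ has inertia $(5,4)$ on the dense open set
$\{x_1x_2\ne0\}$.  Explicitly,
\[
 \det D^2Q=16\,|x|^6(\det B)^2.
\]

For $l>4$, add to $Q$ the terms $\Re\zeta_j^4$ in $l-4$ new complex variables
$\zeta_j$.  Each is harmonic and contributes inertia $(1,1)$ where
$\zeta_j\ne0$.  The remaining assertions follow by continuity.
\end{proof}

\subsection{The \texorpdfstring{$p$}{p}-Laplace equation}

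Let $1<p<\infty$.  Where $Du\ne0$, a $p$-harmonic function is smooth and solves
\eqref{eq:main} with the positive definite matrix
\[
 a(q)=I+(p-2)\frac{q\otimes q}{|q|^2}.
\]
Corollary~\ref{cor:equation} therefore gives the following complement to the
three-dimensional theorem of \cite{LiLiuMa}.

\begin{corollary}\label{cor:p}
Let $u$ be a nonaffine $p$-harmonic function without critical points in a domain
of $\R^n$, $n\ge3$.  If $Du$ is $5^{n-1}$-quasiregular, then $\det D^2u$ has no
zero.
\end{corollary}

\subsection{Minimal and saddle hypersurfaces}

For a hypersurface, the distortion can be controlled by pinching the absolute
values of the principal curvatures $\kappa_1,\ldots,\kappa_n$.  The next
statement applies in particular to minimal hypersurfaces, whose second
fundamental form is never definite.

\begin{corollary}\label{cor:hypersurface}
Let $\Sigma\subset\R^{n+1}$, $n\ge3$, be a connected, oriented, smooth immersed
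hypersurface that is not contained in a hyperplane.  Assume that its second
fundamental form is nowhere definite, that $\kappa_1\cdots\kappa_n$ does not
change sign, and that
\[
 \max_i|\kappa_i|\le\mu\min_i|\kappa_i|
\]
for a constant $\mu<5$.  Then $\kappa_1\cdots\kappa_n$ has no zero, and the Gauss
map of $\Sigma$ is a local diffeomorphism.
\end{corollary}

\begin{proof}
By the pinching condition, the zero set $Z$ of $\kappa_1\cdots\kappa_n$ is the
set where the second fundamental form vanishes.  Thus $Z$ is closed and
$Z\ne\Sigma$.  If $Z$ is nonempty, it has a boundary point.  Near that point,
write $\Sigma$ as the graph of a function $u$ over a ball in the tangent
hyperplane.  Then $Du(0)=0$ and $D^2u(0)=0$, and $u$ is not affine on any ball
centered at the origin.

The principal curvatures are the eigenvalues of
\[
 (1+|Du|^2)^{-1/2}\,g^{-1/2}D^2u\,g^{-1/2},
 \qquad g=I+Du\otimes Du.
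\]
Hence $u$ is a saddle function and $\det D^2u$ does not change sign.  Moreover,
the largest singular value of $D^2u$ is at most $\mu(1+|Du|^2)$ times the
smallest.  On a sufficiently small ball this factor is at most $5$, and so
\[
 \|D^2u\|^n\le5^{n-1}|\det D^2u|.
\]
Theorem~\ref{thm:local} now contradicts $D^2u(0)=0$.
\end{proof}

\end{document}
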